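\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\len}{length}

\begin{document}

\title[An exact Iwasawa formula for abelian branched covers]{An exact Iwasawa formula for all abelian branched covers of a finite graph}
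\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a finite connected graph $X$ and a prime $p$. We show that one exact formula gives the $p$-adic valuation of the number of spanning trees of every connected abelian branched cover of $X$, whatever its degree and ramification. The $p$-part of the Galois group enters through the indices of finitely many subgroups, and the prime-to-$p$ part through point counts on finitely many varieties over $\F_p$. We deduce an exact analogue of the theorems of Washington and Friedman in any rank. We also show that the formula lifts to the isomorphism type of the $p$-part of the Picard group along a $\Z_p$-tower, uniformly in the prime-to-$p$ part, and that it does not lift along $\Z_p^2$-towers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Let $p$ be a prime. Iwasawa \cite{Iw} showed that the exponent of $p$ in the class number of the $n$-th layer of a $\Z_p$-extension of a number field is eventually of the form $\mu p^n+\lambda n+\nu$. Over an abelian number field, Washington \cite{Wa} proved that this exponent is bounded in the cyclotomic $\Z_\ell$-extension when $\ell\ne p$, and Friedman \cite{Fr} treated the compositum of finitely many cyclotomic towers.

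For a finite connected graph $X$, the role of the class number is played by the number $\kappa(X)$ of spanning trees, which is the order of the group $\Pic^0(X)$. The formula
\begin{equation}\label{classical}
\ord_p\kappa(X_n)=\mu p^n+\lambda n+\nu\qquad(n\gg0)
\end{equation}
is due to Gonet \cite{Go} and McGown--Valli\`eres \cite{MV} for unramified $\Z_p$-towers, and to Gambheera--Valli\`eres \cite[Theorem A]{GV} for branched ones. In a $\Z_p^d$-tower the right side becomes a polynomial in $p^n$ and $n$. This was shown in \cite{DV,KlM} without ramification. With ramification, Kundu--M\"uller \cite{KuM} found the two leading terms, and Kataoka \cite[Theorem 1.1]{Ka} recently obtained the exact polynomial.

Less is known when the degree is not a power of $p$. In rank one, there are exact formulas for unramified $\Z_\ell$-towers \cite{LV} and for the finite quotients of an unramified $\Z$-cover \cite{PV}. For unramified $\Z_\ell^d$-towers with $\ell\neq p$, Lei--M\"uller \cite{LM} proved, for directed graphs as well, that $\ord_p\kappa(X_n)=\mu\ell^{dn}+O(\ell^{(d-1)n})$.

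Each of these results follows a single tower. We show that they are instances of one formula, which depends only on $X$ and $p$ and holds for all abelian branched covers of $X$.

Let $V$ be the vertex set of $X$ and let $M=H_1(X,\Z)$. An abelian branched cover $Y\to X$ is given by a finite abelian group $G$, a voltage homomorphism $\alpha:M\to G$, and inertia groups $I_v\le G$ for $v\in V$. For $R\subseteq V$, let $I_R$ be the subgroup generated by the $I_v$ with $v\in R$. Let $\F=\overline{\F}_p$, and consider the torus $\bT=\Hom(M,\F^\times)$. By a \emph{closed} subset of $\bT$ we mean a Zariski closed subset defined over $\F_p$. For a subgroup $H\le M$ and a closed set $Z$, put
\[
d_{R,H}(Y)=[G:I_R\,\alpha(H)],\qquad
N_{R,Z}(Y)=\#\{\theta\in\Hom(G/I_R,\F^\times):\theta\circ\alpha\in Z\}.
\]
For a finite set $\Sigma\subseteq M$, we collect the valuations of these indices in the vector
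\[
\be_\Sigma(Y)=\big(\ord_p d_{R,\langle J\rangle}(Y)\big)_{R\subseteq V,\ J\subseteq\Sigma}.
\]
Finally, an \emph{Iwasawa function} on $\Z^N$ is a finite sum of functions
\[
\be\longmapsto \one_P(\be)\,a(\be)\,p^{b(\be)},
\]
where $a$ is an affine form over $\Q$, $b$ is an affine form over $\Z$, and $P$ is defined by finitely many affine inequalities over $\Z$. This is the several-variable version of the right side of \eqref{classical}.

\begin{lthm}[Theorem \ref{main} and Proposition \ref{smooth}]\label{A}
Let $X$ be a finite connected graph and $p$ a prime. There are a finite set $\Sigma\subseteq M$ and finitely many triples $(R_j,Z_j,\Phi_j)$, with $R_j\subseteq V$, $Z_j$ closed and $\Phi_j$ an Iwasawa function, such that
\[
\ord_p\kappa(Y)=\sum_j N_{R_j,Z_j}(Y)\,\Phi_j\big(\be_\Sigma(Y)\big)
\]
for every connected abelian branched cover $Y\to X$. On the covers whose degree has all its prime factors in a given finite set, each $N_{R,Z}$ is a fixed rational linear combination of the prime-to-$p$ parts of finitely many indices $d_{R,H}$.
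\end{lthm}

The example in Section \ref{examples} shows that the point counts cannot be replaced by indices when the degree is unrestricted. Specializing to towers gives the following.

\begin{lthm}[Theorem \ref{towers}]\label{B}
Let $S$ be a finite set of primes, and let $\Gamma=\prod_{\ell\in S}\Z_\ell^{d_\ell}$. In a branched $\Gamma$-tower of connected graphs, let $X_m$ be the layer with group $\Gamma/\Gamma^m$, where $m=\prod_{\ell\in S}\ell^{n_\ell}$. For every prime $p$, there are polynomials $P,Q$ over $\Q$ such that
\[
\ord_p\kappa(X_m)=P\big((\ell^{n_\ell})_{\ell\in S}\big)+\ord_p(m)\,Q\big((\ell^{n_\ell})_{\ell\in S}\big)
\]
whenever all $n_\ell$ are large.
\end{lthm}

For $S=\{p\}$ this is the polynomial growth of \cite{GV,Ka}. For $S=\{\ell\}$ it removes the error term of \cite{LM} for undirected graphs, and it allows ramification.

One would like to go on from the order of $\Pic^0(Y)[p^\infty]$ to its isomorphism type. The model is the theorem of Grandet--Jaulent \cite{GJ}, which describes the class groups in a $\Z_p$-extension with $\mu=0$. Our last two results show how far this is possible. A \emph{counting function} is a $\Z$-linear combination of the functions $N_{R,Z}$.

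\begin{lthm}[Proposition \ref{tame} and Theorem \ref{structure}]\label{C}
Let $Y$ range over all connected abelian branched covers of $X$ of degree prime to $p$.
\begin{enumerate}
\item The exponent of $\Pic^0(Y)[p^\infty]$ is bounded, and the multiplicity of each $\Z/p^j\Z$ in this group is a counting function of $Y$.
\item Let $(X_n)$ be a branched $\Z_p$-tower of connected graphs over $X$, and let $Y_n=Y\times_XX_n$. There are integers $t,n_0$ and counting functions $\lambda_i,\mu_j,\nu_j$ such that, for all $Y$ and all $n\ge n_0$,
\begin{equation}\label{structureformula}
\Pic^0(Y_n)[p^\infty]\simeq\bigoplus_{|i|\le t}(\Z/p^{n+i}\Z)^{\lambda_i(Y)}\oplus\bigoplus_{j=1}^t(\Z/p^j\Z)^{\mu_j(Y)p^n+\nu_j(Y)}.
\end{equation}
\end{enumerate}
\end{lthm}

\begin{lthm}[Theorem \ref{failure}]\label{D}
For every prime $p$, there is a branched $\Z_p^2$-tower $(X_n)$ of connected graphs with the following property. The multiplicity $\beta_k$ of $\Z/p^k\Z$ in $\Pic^0(X_n)[p^\infty]$ is independent of $n\ge 2k+2$, and the sequence $(\beta_k)$ satisfies no linear recurrence with constant coefficients, even for large $k$. In particular, this multiplicity is not an Iwasawa function of $(n,k)$.
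\end{lthm}

Theorem \ref{A} builds on Monsky's analysis of power series at $p$-power roots of unity \cite{Mo}, on a theorem of Tate and Voloch \cite{TV}, and on Sinnott's proof of Washington's theorem \cite{Si}. The set $\Sigma$ comes from a compactness argument, and we give no bound for it.

In Section \ref{prelim} we write $\ord_p\kappa(Y)$ as a sum over characters. Section \ref{ppower} deals with characters of $p$-power order, and Section \ref{primetop} with twists of order prime to $p$. We prove Theorems \ref{A} and \ref{B} in Section \ref{formula}, and Theorems \ref{C} and \ref{D} in Section \ref{picard}. In Section \ref{examples} we compute the formula for honeycomb tori.

\section{Preliminaries}\label{prelim}

\subsection{Abelian branched covers}
We use the conventions of \cite{GV}, so graphs may have loops and multiple edges. Fix a spanning tree of $X$, and write $M$ multiplicatively. A directed edge $e$, closed up through the tree, defines a class $[e]\in M$.

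Given $(G,\alpha,(I_v))$, the cover $Y$ has vertices $(v,\sigma I_v)$ and directed edges $(e,\sigma)$, for $\sigma\in G$. The edge $(e,\sigma)$ runs from $(o(e),\sigma I_{o(e)})$ to $(t(e),\sigma\alpha([e])I_{t(e)})$. This is the construction of \cite[\S4.1]{GV}, with the fibres relabelled so that the voltages are trivial on the tree. The components of $Y$ correspond to the cosets of $I_V\alpha(M)$. In particular,
\begin{equation}\label{constant}
N_{V,\{1\}}(Y)=1\quad\text{if $Y$ is connected.}
\end{equation}
For a profinite abelian group $\Gamma$, a branched $\Gamma$-tower is given by a homomorphism $M\to\Gamma$ and closed inertia subgroups. Its layers are the covers attached to the finite quotients of $\Gamma$.

\subsection{Characters and spanning trees}
Characters take values in $\C_p^\times$. Let $\cO\subseteq\C_p$ be the ring of Witt vectors of $\F$. We identify $\F^\times$ with the group of roots of unity of order prime to $p$ in $\cO$. Thus $\bT$ is the group of characters of $M$ of finite order prime to $p$. Put $\ord^*(z)=\ord_p(z)$ for $z\neq0$, and $\ord^*(0)=0$. For $\chi\in\widehat G$ and $F$ in the group ring of $M$, we abbreviate $(\chi\circ\alpha)(F)$ to $\chi(F)$.

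Let $L$ be the $V\times V$ matrix over $\Z[M]$ defined by
\[
Lv=\sum_{o(e)=v}\big(v-[e]\,t(e)\big).
\]
For $R\subseteq V$, let $L_R$ be its principal submatrix on $R$, and let $F_R=\det L_R$, with $F_\varnothing=1$. We have $\Div(Y)=\bigoplus_v\Z[G/I_v]v$. By the definition of $Y$, its Laplacian is
\begin{equation}\label{laplacian}
v\longmapsto\Big(\sum_{\sigma\in I_v}\sigma\Big)\alpha(L)v.
\end{equation}
Put $R(\chi)=\{v:\chi(I_v)=1\}$. The next formula is essentially known; compare \cite[\S6]{GV2}.

\begin{proposition}\label{product}
If $Y$ is connected, then
\[
\ord_p\kappa(Y)=\ord_p\kappa(X)-\ord_p|G|+\sum_{v\in V}[G:I_v]\ord_p|I_v|+\sum_{\chi\in\widehat G}\ord^*\chi(F_{R(\chi)}).
\]
\end{proposition}

\begin{proof}
By the matrix-tree theorem, the product of the nonzero eigenvalues of the Laplacian is $|V_Y|\kappa(Y)$. By \eqref{laplacian}, the Laplacian acts on the $\chi$-component by the matrix $\chi(L_{R(\chi)})\operatorname{diag}(|I_v|)$. The simple eigenvalue $0$ occurs for $\chi=1$. There, the product of the other eigenvalues is the sum of the principal minors of size $|V|-1$, namely
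\[
\kappa(X)\prod_v|I_v|\cdot\sum_v\frac1{|I_v|}=\kappa(X)\,\frac{|V_Y|}{|G|}\prod_v|I_v|.
\]
Each $v$ lies in $R(\chi)$ for exactly $[G:I_v]$ characters. Multiply over all $\chi$, and note that the trivial character kills $F_V$.
\end{proof}

\subsection{Iwasawa functions}
The following is an elementary case of the polyhedral summations used by Denef \cite{De}.

\begin{lemma}\label{summation}
Let $\rho_1\ge0$ and $\rho_2,\dots,\rho_r\ge1$ be integers, and put $u_0=0$. Consider a finite system of inequalities $u_i-u_j\le c(\be)$, where $0\le i,j\le r$ and each $c$ is an affine form over $\Z$. Assume that the system contains an upper and a lower bound for each $u_i-u_0$. Then the sum of $p^{\rho_1u_1+\dots+\rho_ru_r}$ over the integer solutions is an Iwasawa function of $\be$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being clear. The variable $u_r$ has finitely many lower and upper bounds of the form $u_j+c(\be)$ with $j<r$. Split the sum according to the first largest lower bound $a$ and the first smallest upper bound $b$, and impose $a\le b$. These conditions are again inequalities of the allowed kind.

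If $\rho=\rho_r\ge1$, the sum over $u_r$ is $(p^{\rho(b+1)}-p^{\rho a})/(p^\rho-1)$. This leaves two sums in $r-1$ variables in which no $\rho_j$ has decreased. If $\rho_r=0$, then $r=1$, and the sum is the affine form $b-a+1$.
\end{proof}

\section{Characters of \texorpdfstring{$p$}{p}-power order}\label{ppower}

\subsection{The valuation of a character value}
Let $\Psi$ be the group of characters of $M$ of $p$-power order. For $\psi\in\Psi$ and $h\in M$, let $p^{k_h}=p^{k_h(\psi)}$ be the order of $\psi(h)$; thus $k_1=0$. For a finite set $\Sigma\subseteq M\smallsetminus\{1\}$, put $\Sigma^+=\Sigma\cup\{1\}$. A \emph{$\Sigma$-chamber} is a subset of $\Psi$ obtained by prescribing the sign ($+$, $-$ or $0$) of $k_h-k_{h'}$ for all $h,h'\in\Sigma^+$. We need a variant of Monsky's results \cite{Mo} in which the elements $h$ lie in $M$ rather than in $M\otimes\Z_p$.

\begin{proposition}\label{valuation}
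For $F\in\cO[M]$, there is a finite set $\Sigma$ such that on each $\Sigma$-chamber
\[
\ord^*\psi(F)=\sum_{h\in\Sigma^+}b_h\,p^{-k_h(\psi)},
\]
with rational numbers $b_h$ depending only on the chamber.
\end{proposition}

\begin{proof}
Call a subset of $\Psi$ \emph{definable} if it is a Boolean combination of sets $\{k_h\le k_{h'}\}$. Since $k_{h^{p^c}}=\max(0,k_h-c)$, the conditions $k_h\le k_{h'}+c$ with $c\ge0$ are definable. Call a definable set \emph{good} if a single formula of the stated kind holds on it. It suffices to cover $\Psi$ by finitely many good sets. If this is impossible, there is an ultrafilter $\cU$ on $\Psi$ containing no good set. We will construct a good set in $\cU$. Below, ``almost always'' refers to $\cU$.

Write $h\preceq h'$ if, for some $c$, we have $k_h\le k_{h'}+c$ almost always. This is a total preorder. Each set $\{h:h\preceq h'\}$ is a saturated subgroup of $M$, because $k_{gh^{-1}}\le\max(k_g,k_h)$ and $k_h\le k_{h^n}+\ord_pn$. These subgroups form a finite chain. Choose a decomposition $M=M_0\times\dots\times M_r$ such that they are the distinct groups $M_0\times\dots\times M_j$. Then $M_0=\{h:h\preceq1\}$, so $\psi|_{M_0}$ is almost always one character $\psi_0$.

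For $j\ge1$, fix a basis of $M_j$, and let $h_j$ be a basis element for which $k_{h_j}$ is almost always the largest. Almost always, there is then $x_{j,\psi}\in\Hom(M_j,\Z_p)$ with $\psi(h)=\psi(h_j)^{x_{j,\psi}(h)}$ on $M_j$. Let $x_j$ be the limit of $x_{j,\psi}$ along $\cU$. It is injective, since $h_j\not\preceq1$ and $h_j\preceq h$ for every $h\neq1$ in $M_j$.

Let $F_0\in\cO[\psi_0][M_1\times\dots\times M_r]$ be obtained by applying $\psi_0$ to $F$. The Galois group of the $p$-power roots of unity over $\cO$ is $\Z_p^\times$. It preserves the numbers $k_h$ and $\ord^*\psi(F)$, and it permutes transitively the characters of $M_0$ with kernel $\ker\psi_0$. So if $F_0=0$, the condition $\ker(\psi|_{M_0})=\ker\psi_0$ defines a good set in $\cU$. Otherwise write $F_0=\pi^af$, where $\pi$ is a uniformizer of $\cO[\psi_0]$ and the reduction $\bar f$ is nonzero.

For $y=(y_j)$ with $y_j\in\Hom(M_j,\Z_p)$, let $f_y$ be the power series obtained from $f$ by substituting $(1+T_j)^{y_j(h)}$ for $h\in M_j$. Order monomials lexicographically, comparing the exponent of $T_1$ first. We claim that $\bar f_y$ is nonzero and has the same least monomial $T_1^{\lambda_1}\cdots T_r^{\lambda_r}$ for all $y$ near $x=(x_j)$.

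To see this, first substitute only in $M_1$, using $x_1$. Distinct $p$-adic powers of $1+T_1$ are linearly independent over $\F$, as one sees modulo $T_1^{p^c}$ for large $c$. So the result is congruent to $T_1^{\lambda_1}g$ modulo $T_1^{\lambda_1+1}$, for some $\lambda_1$ and some nonzero $g\in\F[M_2\times\dots\times M_r]$. The same congruence holds for all $y_1$ near $x_1$. Induction on $r$, applied to $g$, proves the claim.

Choose $c$ such that the claim holds for $y\equiv x\pmod{p^c}$, and such that $p^c\ord_p\pi>\sum_j\lambda_j$. For each basis element $h$ of $M_j$, choose an integer $n_h\equiv x_j(h)\pmod{p^{c+1}}$. With $h_0=1$, the conditions
\[
\ker(\psi|_{M_0})=\ker\psi_0,\qquad k_{h_j}>k_{h_{j-1}}+c,\qquad k_{h_j}>k_{hh_j^{-n_h}}+c
\]
describe a definable set $B\in\cU$.

Let $\psi\in B$. After conjugation we may assume that $\psi|_{M_0}=\psi_0$. By the third condition,
\[
\psi(F)=\pi^af_y\big(\psi(h_1)-1,\dots,\psi(h_r)-1\big)
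\]
for some $y\equiv x\pmod{p^c}$. By the second, the numbers $t_j=\ord_p(\psi(h_j)-1)=p^{1-k_{h_j}}/(p-1)$ satisfy $t_1\le p^{-c}$ and $t_{j+1}\le p^{-c}t_j$. Hence
\[
\sum_j\lambda_jt_j<\ord_p\pi\qquad\text{and}\qquad t_j>\sum_{i>j}\lambda_it_i.
\]
So the term of $f_y$ with exponent $(\lambda_j)$ has strictly smaller valuation than every other term. Thus $\ord_p\psi(F)=a\ord_p\pi+\sum_j\lambda_jt_j$ on $B$, and $B$ is good.
\end{proof}

\subsection{Summing over a finite \texorpdfstring{$p$}{p}-group}
Let $A$ be a finite abelian $p$-group and let $\alpha:M\to A$ be any homomorphism. For $J\subseteq\Sigma$, put $e_J=\ord_p[A:\alpha(\langle J\rangle)]$. For $k\in\Q_{\ge0}^\Sigma$, put
\[
k_J=\sum_{h\in J}k_h,\qquad E(k)=\min_{J\subseteq\Sigma}(k_J+e_J).
\]
Call $J$ \emph{optimal} for $k$ if it attains the minimum. Call $J'$ a \emph{neighbour} of $J$ if $J\smallsetminus J'$ and $J'\smallsetminus J$ each have at most one element. The second part of the next lemma is the local optimality criterion of valuated matroid theory \cite{DW}.

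\begin{lemma}\label{exchange}
\begin{enumerate}
\item If $k$ is integral, the elements $\alpha(h)^{p^{k_h}}$ generate a subgroup of index $p^{E(k)}$ in $A$.
\item If $k_J+e_J\le k_{J'}+e_{J'}$ for every neighbour $J'$ of $J$, then $J$ is optimal.
\end{enumerate}
\end{lemma}

\begin{proof}
Present $A$ by a square matrix $U$ over $\Z_p$, and lift each $\alpha(h)$ to a column $a_h$. Then $e_J$ is the least valuation of a maximal minor of $(U\mid a_h,\ h\in J)$. Let $U_k=(U\mid p^{k_h}a_h,\ h\in\Sigma)$, with the powers of $p$ chosen in $\C_p$.

A maximal minor of $U_k$ whose set of extra columns is $J$ has valuation at least $k_J+e_J$. Conversely, a minor realizing $e_J$ uses a set $J_0\subseteq J$ of extra columns, and the corresponding submatrix $B$ of $U_k$ satisfies $\ord_p\det B=k_{J_0}+e_J\le k_J+e_J$. So $E(k)$ is the least valuation of a maximal minor of $U_k$. This proves (1).

In (2), every $h\in J\smallsetminus J_0$ satisfies $e_{J\smallsetminus\{h\}}=e_J$, and hence $k_h=0$. Thus $\ord_p\det B=k_J+e_J$. Exchange one column of $B$ for another column of $U_k$, and let $J_1$ be the new set of extra columns. Then $J'=J_1\cup(J\smallsetminus J_0)$ is a neighbour of $J$, and the new minor has valuation at least
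\[
k_{J_1}+e_{J_1}\ge k_{J'}+e_{J'}\ge\ord_p\det B.
\]
By Cramer's rule, $B^{-1}U_k$ is integral. Therefore $E(k)=\ord_p\det B$.
\end{proof}

\begin{proposition}\label{psum}
Let $F$ and $\Sigma$ be as in Proposition \ref{valuation}. There is an Iwasawa function $\Phi$ such that, for all $A$ and $\alpha$,
\[
\sum_{\psi\in\widehat A}\ord^*\psi(F)=\Phi(\be),\qquad\text{where }\be=(e_J)_{J\subseteq\Sigma}.
\]
\end{proposition}

\begin{proof}
For $k\in\Z_{\ge0}^\Sigma$, let $n(k)$ be the number of $\psi\in\widehat A$ with $k_h(\psi\circ\alpha)=k_h$ for all $h\in\Sigma$. It vanishes unless all $k_h\le e_\varnothing$. Lemma \ref{exchange}(1) and inclusion-exclusion give
\[
n(k)=\sum_{T\subseteq\operatorname{supp}k}(-1)^{|T|}p^{E(k-\one_T)}.
\]
Put $k_1=0$. Define the \emph{type} of $(k,\be)$ to be the list of signs of the forms
\begin{equation}\label{forms}
k_h-k_{h'}+e_J-e_{J'}+c\qquad(h,h'\in\Sigma^+,\ \ J,J'\subseteq\Sigma,\ \ c\in\{0,\pm1\}).
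\end{equation}
There are finitely many types. Fix a type $\tau$ that occurs for some $(A,\alpha,k)$.

The type determines the support of $k$. By Lemma \ref{exchange}(2), it also determines the optimal sets for each $k-\one_T$. Lowering a positive coordinate $k_h$ by $1$ lowers $E$ by $1$ if some optimal set contains $h$, and leaves $E$ unchanged otherwise. So $\tau$ determines all the differences $E(k-\one_T)-E(k)$. Choosing an optimal set $J=J_\tau$, we get
\[
n(k)=c_\tau\,p^{k_J+e_J}
\]
with a rational constant $c_\tau$. Assume that $c_\tau\ne0$. Then $\tau$ determines a chamber, and hence the coefficients $b_h$. Moreover, every $h$ with $k_h>0$ lies in some optimal set, since otherwise $E(k-\one_{\{h\}})=E(k)$ and $n(k)=0$.

Join $h$ and $h'$ when a form \eqref{forms} attached to $(h,h')$ vanishes in the type $\tau$. Let $C_0,\dots,C_r$ be the resulting components of $\Sigma^+$, with $1\in C_0$. We claim that $J$ meets $C_i$ for every $i\ge1$.

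Indeed, $k$ is positive on $C_i$, so some optimal set meets $C_i$. For small rational $\delta>0$, the pair $(k+\delta\one_{C_i},\be)$ still has type $\tau$, and thus has the same optimal sets. Therefore all optimal sets meet $C_i$ in the same number of elements, which proves the claim.

Let $u_i$ be one coordinate of $k$ in $C_i$, with $u_0=k_1=0$. On the type $\tau$, every $k_h$ with $h\in C_i$ is the sum of $u_i$ and an affine form in $\be$ over $\Z$. The conditions that $(k,\be)$ have type $\tau$ and that $0\le k_h\le e_\varnothing$ then form a system as in Lemma \ref{summation}. The contribution of $\tau$ is
\[
c_\tau\sum_{h\in\Sigma^+}b_h\sum_u p^{k_J+e_J-k_h}.
\]
In the exponent, $u_i$ has coefficient $|J\cap C_i|\ge1$, except that this is lowered by $1$ when $h\in C_i$. So Lemma \ref{summation} applies after renumbering. Summing over $\tau$ completes the proof.
\end{proof}

\section{Characters of order prime to \texorpdfstring{$p$}{p}}\label{primetop}

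\subsection{Constructibility}
We use the following result.

\begin{theorem}[Tate--Voloch \cite{TV}]\label{tv}
Given $a_1,\dots,a_s\in\C_p$, there is a positive integer $C$ such that, for all roots of unity $\zeta_1,\dots,\zeta_s\in\C_p$, the sum $\sum a_i\zeta_i$ either vanishes or has valuation less than $C$.
\end{theorem}

Call a map from $\bT$ to a set \emph{constructible} if it takes finitely many values and each fibre is a Boolean combination of closed sets. The indicator function of such a fibre is a $\Z$-linear combination of indicator functions of closed sets. For $f\in\Z_p[M]$, the Witt coordinates of $\theta(f)\in\cO$ are Laurent polynomials over $\F_p$ in the coordinates of $\theta$. Hence
\begin{equation}\label{closed}
\{\theta\in\bT:\theta(f)\equiv0\bmod p^c\}\quad\text{is closed for every }c\ge0.
\end{equation}

\begin{proposition}\label{constructible}
\begin{enumerate}
\item For $F\in\Z[M]$, the map sending $\theta\in\bT$ to the function $\psi\mapsto\ord^*(\theta\psi)(F)$ on $\Psi$ is constructible.
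\item For a matrix $B$ over $\Z[M]$, the map sending $\theta$ to the isomorphism class of the $\cO$-module $\coker\theta(B)$ is constructible.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $F=\sum_{i=1}^sa_ig_i$ with $g_i\in M$, and take $C$ from Theorem \ref{tv}. By \eqref{closed}, the map
\[
\theta\longmapsto\operatorname{Rel}(\theta)=\Big\{r\in(\Z/p^C\Z)^s:\sum_ir_i\theta(g_i)\equiv0\bmod p^C\Big\}
\]
is constructible. A given $\psi$ takes values in a totally ramified extension $\Z_p[\pi]$, of degree $w$ say, with uniformizer $\pi$. Write $a_i\psi(g_i)=\sum_{j<w}r_{ij}\pi^j$ with $r_{ij}\in\Z_p$. Nonzero elements of $\cO$ have integer valuation, so
\[
\ord_p(\theta\psi)(F)=\min_{0\le j<w}\Big(\frac jw+\ord_p\sum_ir_{ij}\theta(g_i)\Big).
\]
For $0\le c\le C$, the inner sum is divisible by $p^c$ exactly when $(p^{C-c}r_{ij})_i\in\operatorname{Rel}(\theta)$. Thus $\psi$ and $\operatorname{Rel}(\theta)$ determine $\min(C,\ord_p(\theta\psi)(F))$. By the choice of $C$, they determine $\ord^*(\theta\psi)(F)$. This proves (1).

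The cokernel in (2) is determined by the valuations of the minors of $\theta(B)$. Each of these valuations is constructible, by Theorem \ref{tv} and \eqref{closed}.
\end{proof}

\subsection{Degrees with prescribed prime factors}
The linear independence argument in the next proof goes back to Sinnott \cite{Si}.

\begin{proposition}\label{smooth}
Let $S$ be a finite set of primes, and let $Z\subseteq\bT$ be closed. There are finitely many subgroups $H_i\le M$ and numbers $c_i\in\Q$ such that
\[
N_{R,Z}(Y)=\sum_ic_i\,d'_{R,H_i}(Y)
\]
whenever all prime factors of $|G|$ lie in $S$. Here $d'$ denotes the prime-to-$p$ part of $d$.
\end{proposition}

\begin{proof}
Only the prime-to-$p$ part of $G$ matters, so we may assume that $p\notin S$. Let $W\le\F^\times$ consist of the elements whose order has all its prime factors in $S$. Choose a finite field $K\subseteq\F$ with $|K|\equiv1\pmod{\ell^2}$ for all $\ell\in S$, and put $w=|W\cap K|$. For $\ell\in S$ we have
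\[
\ord_\ell(|K|^n-1)=\ord_\ell w+\ord_\ell n.
\]
So an element of $W$ of order $wn$ has degree $n$ over $K$. It follows that elements of $W$ in distinct classes modulo $K^\times$ are linearly independent over $K$.

By a \emph{coset} we mean a set $\{\theta\in\Hom(M,W):\theta|_H=\theta_0\}$, where $H\le M$ and $\theta_0\in\Hom(H,W)$. Consider an equation $\sum b_i\theta(g_i)=0$ over $\F_p$. By linear independence, $\theta\in\Hom(M,W)$ solves it exactly when the terms can be divided into blocks, each with sum zero, such that the ratios $\theta(g_i/g_j)$ within each block lie in $K$. There are finitely many choices of blocks and ratios, so the solution set is a finite union of cosets. A nonempty intersection of cosets is a coset. Hence the indicator function of $Z\cap\Hom(M,W)$ is a $\Z$-linear combination of indicator functions of cosets.

It remains to count the $\theta\in\Hom(G/I_R,\F^\times)$ with $(\theta\circ\alpha)|_H=\theta_0$. Let $H_0=\ker\theta_0$ and $n=[H:H_0]$. Raising to powers prime to $n|G|$ shows that the count is the same for all $\varphi(n)$ characters of $H$ with kernel $H_0$. By M\"obius inversion it equals
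\[
\frac1{\varphi(n)}\sum_{H_0\le H'\le H}\operatorname{M\ddot{o}b}([H':H_0])\,d'_{R,H'}(Y).\qedhere
\]
\end{proof}

\section{Iwasawa theory for abelian branched covers}\label{formula}

\subsection{The exact formula}

\begin{theorem}\label{main}
There is a finite set $\Sigma\subseteq M$ such that, on connected abelian branched covers of $X$, the function $\ord_p\kappa(Y)$ is a finite sum of terms $N_{R,Z}(Y)\,\Phi(\be_\Sigma(Y))$, with $Z$ closed and $\Phi$ an Iwasawa function.
\end{theorem}

\begin{proof}
We treat the terms of Proposition \ref{product} in turn. Write $e_R=\ord_p[G:I_R]$, which is a coordinate of $\be_\Sigma(Y)$. By \eqref{constant}, the first three terms equal
\[
N_{V,\{1\}}(Y)\big(\ord_p\kappa(X)-e_\varnothing\big)+\sum_vN_{\{v\},\bT}(Y)\,(e_\varnothing-e_{\{v\}})\,p^{e_{\{v\}}}.
\]
By inclusion-exclusion, the last term equals
\[
\sum_{R'\subseteq R\subseteq V}(-1)^{|R\smallsetminus R'|}\sum_{\chi\in\widehat{G/I_R}}\ord^*\chi(F_{R'}).
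\]
Fix $R$ and $F=F_{R'}=\sum a_ig_i$. Factor $\chi=\theta\psi$, where $\theta$ has order prime to $p$ and $\psi$ is a character of the maximal $p$-quotient $A$ of $G/I_R$.

Choose a point $\theta_0$ in each of the finitely many fibres $\mathcal Z$ of the map in Proposition \ref{constructible}(1). If $\theta\circ\alpha\in\mathcal Z$, then $\ord^*\chi(F)=\ord^*\psi(F^{\theta_0})$, where $F^{\theta_0}=\sum a_i\theta_0(g_i)g_i\in\cO[M]$. Proposition \ref{psum} therefore gives
\[
\sum_{\chi\in\widehat{G/I_R}}\ord^*\chi(F)=\sum_{\mathcal Z}\#\{\theta:\theta\circ\alpha\in\mathcal Z\}\cdot\Phi_{\mathcal Z}\Big(\big(\ord_pd_{R,\langle J\rangle}(Y)\big)_{J\subseteq\Sigma}\Big).
\]
Here $\Sigma$ is the union of the sets attached to the finitely many elements $F_{R'}^{\theta_0}$. Each cardinality on the right is a $\Z$-linear combination of numbers $N_{R,Z}(Y)$. None of these choices depends on $Y$.
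\end{proof}

\subsection{The analogue of the theorems of Washington and Friedman}

\begin{theorem}\label{towers}
In the setting of Theorem \ref{B}, there are $P,Q\in\Q[x_\ell:\ell\in S]$ such that
\[
\ord_p\kappa(X_m)=P\big((\ell^{n_\ell})\big)+\ord_p(m)\,Q\big((\ell^{n_\ell})\big)
\]
when all $n_\ell$ are large. Both have degree at most $d_\ell$ in $x_\ell$. If $p\in S$, then $Q$ has degree less than $d_p$ in $x_p$.
\end{theorem}

\begin{proof}
The quotient of $\Gamma$ by the closure of $I_R\alpha(H)$ is the product of a finite group, of order $c$ say, and a group $\prod\Z_\ell^{r_\ell}$ with $r_\ell\le d_\ell$. Thus $d_{R,H}(X_m)=c\prod\ell^{r_\ell n_\ell}$ when all $n_\ell$ are large. By Proposition \ref{smooth}, each $N_{R,Z}(X_m)$ is then a polynomial in the $\ell^{n_\ell}$ with $\ell\ne p$, of the stated degrees. If $p\notin S$, then $\be_\Sigma(X_m)=0$, and Theorem \ref{main} finishes the proof.

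If $p\in S$, then $\be_\Sigma(X_m)$ depends only on $n=n_p$ and is eventually affine in $n$. So Theorem \ref{main} gives a finite sum
\[
\ord_p\kappa(X_m)=\sum_{i\in\Z}(A_i+nB_i)p^{in},
\]
where $A_i$ and $B_i$ are polynomials in the other $\ell^{n_\ell}$. Fix large values of the other $n_\ell$. The part with $i<0$ has bounded denominators and tends to $0$ as $n\to\infty$. So it vanishes for large $n$, and its coefficients are zero. The bounds on the degrees in $x_p$ follow from $\kappa(X_m)\le2^{|E_X|\,|\Gamma/\Gamma^m|}$, where $E_X$ is the edge set of $X$.
\end{proof}

\section{The structure of the Picard group}\label{picard}

\subsection{Covers of degree prime to \texorpdfstring{$p$ and $\Z_p$}{p and Zp}-towers}
In this subsection, $Y$ is a connected cover given by $(G,\alpha,(I_v))$ with $p\nmid|G|$. If $w_R:\bT\to\Z$ is constructible for each $R\subseteq V$, then inclusion-exclusion shows that
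\begin{equation}\label{counting}
Y\longmapsto\sum_{\theta\in\widehat G}w_{R(\theta)}(\theta\circ\alpha)
\end{equation}
is a counting function. We write $\Pic(Y)$ for the cokernel of the Laplacian; its torsion subgroup is $\Pic^0(Y)$.

\begin{proposition}\label{tame}
The exponent of $\Pic^0(Y)[p^\infty]$ is bounded independently of $Y$, and the multiplicity of each $\Z/p^j\Z$ is a counting function.
\end{proposition}

\begin{proof}
The numbers $|I_v|$ are units in $\cO$, so \eqref{laplacian} gives $\cO\otimes\Pic(Y)\simeq\bigoplus_\theta\coker\theta(L_{R(\theta)})$. Now apply Proposition \ref{constructible}(2) and \eqref{counting}.
\end{proof}

Let $(X_n)$ be a branched tower of connected graphs with group $\Gamma\simeq\Z_p$, voltage $\beta:M\to\Gamma$ and inertia groups $K_v$. The graph $Y_n=Y\times_XX_n$ is the cover of $X$ with group $G\times\Gamma/\Gamma^{p^n}$ given by the product data. It is connected, because the two factors have coprime orders.

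\begin{theorem}\label{structure}
There are $t$, $n_0$ and counting functions $\lambda_i,\mu_j,\nu_j$ such that \eqref{structureformula} holds for all $Y$ and all $n\ge n_0$.
\end{theorem}

\begin{proof}
\emph{Step 1: a presentation.} We follow \cite[\S5]{GV}. Let $\gamma$ generate $\Gamma$, and let $\Lambda=\cO[[\Gamma]]=\cO[[T]]$, with $T=\gamma-1$ and maximal ideal $\fm$. Put $\omega_n=\gamma^{p^n}-1$ and $\omega_{n,k}=\omega_n/\omega_k$. Write $K_v=\Gamma^{p^{k_v}}$ when $K_v\ne1$, and fix $k\ge0$ at least as large as all $k_v$.

Let $\theta\in\widehat G$ and $R=R(\theta)$. For $v\in R$, let $q_v\in\Lambda^R$ be the image of the $v$-th column of $L_R$ under $g\mapsto\theta(\alpha(g))\beta(g)$. Let $\Delta_\theta$ be the square matrix whose $v$-th column is $q_v$ if $K_v=1$, and $\omega_{k_v}v$ otherwise. Put $P=\coker\Delta_\theta$. Let $A\subseteq P$ be generated by all $\omega_kv$, together with the $\omega_{k,k_v}q_v$ for $K_v\ne1$.

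By \eqref{laplacian}, the $\theta$-component of $\cO\otimes\Pic(Y_n)$ is $P/\omega_{n,k}A$ for $n\ge k$. When $\theta=1$, we replace $P$ by its submodule of degree zero, which contains $A$ and does not depend on $Y$. In all cases,
\[
P_n=P/\omega_{n,k}A
\]
is now the $\theta$-component of $\cO\otimes\Pic^0(Y_n)$. It has finite length, so $P$ is a torsion module and $\det\Delta_\theta\neq0$.

\emph{Step 2: uniform bounds.} Let $Q_j=P/p^jP$, and let $Q_j^0$ be its largest submodule of finite length. We claim that there are $t$ and $n_1>k$, independent of $Y$ and $\theta$, such that
\begin{equation}\label{uniform}
p^tP\text{ is $\cO$-free of rank at most }p^{n_1-1},\qquad\omega_{n_1,k}Q_j^0=0\quad(j\le t+1).
\end{equation}
The character $\theta=1$ contributes a single module, so we may assume that $\theta\ne1$.

Every minor of $\Delta_\theta$ has the form $\sum_{\sigma\in\Xi}\theta(c_\sigma)\sigma$, where $\Xi\subseteq\Gamma$ is a fixed finite set and the $c_\sigma$ lie in a fixed finite subset of $\Z[M]$. Choose $c$ such that $\Xi$ injects into $\Gamma/\Gamma^{p^c}$. By Theorem \ref{tv}, each nonzero minor is of the form $p^af$, with $a$ bounded and $f\notin(p,T^{p^c})$. Applied to $\det\Delta_\theta$, this bounds $\mu(P)$ and $\lambda(P)$. The cokernel of an injective square matrix over $\Lambda$ has no nonzero submodule of finite length, so $p^{\mu(P)}$ kills $P[p^\infty]$. This gives $t$ and the bound on the rank.

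Let $s=|R|$. Perform Gaussian elimination on $\Delta_\theta$ over the discrete valuation ring $\Lambda_{(p)}$, with pivots of least valuation. After permuting rows and columns, the leading principal minors $D_i=p^{a_i}f_i$ are nonzero. With $D_0=1$, the matrix is the product of a lower unitriangular matrix, $\operatorname{diag}(D_i/D_{i-1})$, and an upper unitriangular matrix. The entries of the triangular factors lie in $\Lambda_{(p)}$ and are quotients of minors by the $D_i$. With $f=\prod f_i$, we obtain
\[
\Delta_\theta=U_1\operatorname{diag}(p^{b_i})\,U_2,\qquad b_i\ge0,
\]
where $f^sU_1^{\pm1}$ and $f^sU_2^{\pm1}$ have entries in $\Lambda$.

The matrices $f^sU_1^{-1}$ and $f^sU_1$ induce maps $P\to\bigoplus\Lambda/p^{b_i}\to P$ with composite $f^{2s}$. Modulo $p^j$, the middle module has no nonzero submodule of finite length. Hence the ideal $(p^{t+1},f^{2s})$ kills $Q_j^0$ for $j\le t+1$. This ideal has bounded colength, and $\omega_{n,k}\in\fm^{n-k}$. The claim follows.

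\emph{Step 3: the structure of $P_n$.} Let $n\ge n_1$ and $j\le t+1$. The kernel of $\omega_{n,k}$ on $Q_j$ has finite length, so it equals $Q_j^0$ by \eqref{uniform}. Let $\bar A$ be the image of $A$ in $Q_j$. Filtering $\bar A$ by $\F[[T]]$-modules gives
\[
\len(\bar A/\omega_{n,k}\bar A)-\len(\bar A\cap Q_j^0)=\mu(\bar A)(p^n-p^k).
\]
Thus $l_j=\len(P_n/p^jP_n)$ has the form $ap^n+b$, with integers $a,b$ independent of $n$. For $1\le j\le t$, the same is true of $2l_j-l_{j-1}-l_{j+1}$, which is the multiplicity of $\cO/p^j$ in $P_n$.

Let $A'$ be the preimage of $Q_t^0$ in $A$. Then $p^tP_n=p^tP/B_n$, where
\[
B_n=p^tP\cap\omega_{n,k}A=\omega_{n,k}A'.
\]
The lattice $B_n$ has rank at most $p^{n_1-1}$. So, as operators on it, $\gamma^{p^{n_1-1}}\equiv1\pmod p$ and $\gamma^{p^n}\equiv1\pmod{p^2}$. Hence $\omega_{n+1,n}$ acts on $B_n$ as $p$ times an automorphism, and $B_{n+1}=pB_n$. For $n>n_1$, the cyclic summands of $P_n$ of length greater than $t$ therefore have lengths $n+i_1,\dots,n+i_{\lambda(P)}$, with fixed integers $i_1,\dots,i_{\lambda(P)}$.

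\emph{Step 4: dependence on $\theta$.} The shifts $i_1,\dots,i_{\lambda(P)}$ and the coefficients of the multiplicities in Step 3 can be read off from the isomorphism classes of $P_{n_1+1}$ and $P_{n_1+2}$. For fixed $n$ and $R$, the $\cO$-module $P_n$ is the torsion submodule of $\coker\theta(B)$, for a fixed matrix $B$ over $\Z[M]$. So these data are given by constructible functions of $\theta\circ\alpha$, by Proposition \ref{constructible}(2). In particular they take finitely many values. Take $n_0=n_1+1$, enlarge $t$ to bound the shifts, and sum over $\theta$ using \eqref{counting}.
\end{proof}

\subsection{A \texorpdfstring{$\Z_p^2$}{Zp2}-tower with no structure formula}
Let $a,b$ be a basis of $\Gamma\simeq\Z_p^2$. Put $c=(ab)^{-1}$ and
\[
x=a-1,\qquad y=b-1,\qquad z=c-1,
\]
so that $xyz=a+b+c-a^{-1}-b^{-1}-c^{-1}$. Let $\epsilon=1$ if $p=2$, and $\epsilon=2$ otherwise. Modulo $p$, the element $(xyz)^\epsilon$ is invariant under $g\mapsto g^{-1}$ and has augmentation zero. So there is a finite list $g_1,\dots,g_s\in\Gamma$, with repetitions allowed, such that
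\[
F:=p+\sum_i(2-g_i-g_i^{-1})\equiv(xyz)^\epsilon\pmod p.
\]

Let $X$ have two vertices $v,w$, joined by $p$ edges of trivial voltage, with loops at $v$ of voltages $g_1,\dots,g_s$. Take $I_v=1$ and $I_w=\Gamma$, and let $X_n$ be the layer with group $\Gamma/\Gamma^{p^n}$. The single vertex above $w$ is adjacent to all the others, so $X_n$ is connected. Deleting its row and column from the Laplacian gives
\[
\Pic^0(X_n)\simeq\Z[\Gamma/\Gamma^{p^n}]/(F).
\]

Let $\cR=\Z_p[[\Gamma]]/(F)$, with maximal ideal $\fm$. We have $F=(xyz)^\epsilon+pu$, where $u$ has augmentation $1$ and is thus a unit. So $p\cR=(xyz)^\epsilon\cR$, and $\cR$ is a regular local ring of dimension two in which any two of $x,y,z$ generate $\fm$. Its graded ring is $\F_p[x,y]$, and the initial form of $z$ is $-(x+y)$. Put
\[
h(m)=\len\cR/(x^m,y^m,z^m).
\]

\begin{lemma}\label{lengths}
If $m=\epsilon k$ and $n\ge m$, then
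\[
\ord_p\big|\Pic^0(X_n)/p^k\Pic^0(X_n)\big|=3mp^n-3m^2+h(m).
\]
\end{lemma}

\begin{proof}
Put $q=p^n$, $\xi=a^q-1$ and $\eta=b^q-1$. The left side is the length of $B/(\xi,\eta)$, where $B=\cR/(xyz)^m$. The ring $B$ embeds in
\[
\widetilde B=\cR/x^m\times\cR/y^m\times\cR/z^m,
\]
with colength $\len\cR/(x^m,y^mz^m)+\len\cR/(y^m,z^m)=3m^2$.

Each factor $(a^{p^{i+1}}-1)/(a^{p^i}-1)$ is congruent to $p$ modulo $x$, so it lies in $x\cR$. Hence $a^q=1$ in $\cR/x^m$. Likewise, $b^q=1$ in $\cR/y^m$ and $c^q=1$ in $\cR/z^m$. With $\delta=(\eta,\xi,\xi)\in\widetilde B$, we get
\[
\xi=\delta\cdot(0,1,1),\qquad\eta=\delta\cdot(1,0,-a^{-q}).
\]
Thus $(\xi,\eta)B=\delta N$, where $N$ is the $\cR$-span of these two vectors, and $\widetilde B/N\simeq\cR/(x^m,y^m,z^m)$.

The rings $\cR/x$, $\cR/y$ and $\cR/z$ are discrete valuation rings of characteristic $p$. In each of them, the corresponding entry of $\delta$ has valuation $q$. So $\delta$ is not a zero divisor, and $\len\widetilde B/\delta\widetilde B=3mq$. It follows that $\len B/\delta N=3mq+h(m)-3m^2$.
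\end{proof}

The syzygies of $x^m,y^m,(x+y)^m$ in $\F_p[x,y]$ form a graded free module of rank two. Let $d_1\le d_2$ be the total degrees of a homogeneous basis. The Hilbert series of the resulting resolution gives
\begin{equation}\label{hilbert}
d_1+d_2=3m,\qquad\dim\F_p[x,y]/(x^m,y^m,(x+y)^m)=\tfrac12(d_1^2+d_2^2-3m^2).
\end{equation}
Call $m$ \emph{balanced} if $d_1=\lfloor3m/2\rfloor$. These degrees were determined by Han \cite{Ha}; see also \cite{BK}. We verify directly the few cases that we need.

\begin{lemma}\label{balanced}
We have $h(m)=\lceil3m^2/4\rceil$ if and only if $m$ is balanced.
\end{lemma}

\begin{proof}
Let $j=\lfloor m/2\rfloor$, and consider the map $\phi:(\cR/\fm^j)^3\to\cR/\fm^{m+j}$ given by $(x^m,y^m,z^m)$. Then
\[
h(m)\ge\len\coker\phi=\binom{m+j+1}2-3\binom{j+1}2+\len\ker\phi=\Big\lceil\frac{3m^2}4\Big\rceil+\len\ker\phi.
\]
If $m$ is not balanced, there is a nonzero syzygy with coefficients of degree $j-1$. It gives a nonzero element of $\ker\phi$. If $m$ is balanced, we use that $h(m)$ is at most the colength of the ideal generated by the three initial forms. By \eqref{hilbert}, this colength is $\lceil3m^2/4\rceil$.
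\end{proof}

\begin{theorem}\label{failure}
For $k\ge1$ and $n\ge2k+2$, the multiplicity of $\Z/p^k\Z$ in $\Pic^0(X_n)[p^\infty]$ is
\[
\beta_k=6\epsilon^2+2h(\epsilon k)-h(\epsilon k-\epsilon)-h(\epsilon k+\epsilon).
\]
This sequence does not eventually satisfy a linear recurrence with constant coefficients.
\end{theorem}

\begin{proof}
The formula follows from Lemma \ref{lengths} by taking second differences in $k$. If $(\beta_k)$ were eventually linear recurrent, then so would be $h(\epsilon k)-\lceil3\epsilon^2k^2/4\rceil$. By the Skolem--Mahler--Lech theorem \cite{Le}, the zero set of a linear recurrent sequence in characteristic zero is eventually periodic. In view of Lemma \ref{balanced}, it suffices to show that $\{k:\epsilon k\text{ is balanced}\}$ is infinite and has arbitrarily long gaps.

If $q\ge m$ is a power of $p$, then $(x^{q-m},y^{q-m},-(x+y)^{q-m})$ is a syzygy of degree $q$ with coprime entries. So no $m$ with $2(q+1)/3\le m\le q$ is balanced. This gives the gaps.

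If $p$ is odd, then $x^2,y^2,(x+y)^2$ are linearly independent, so $d_1=d_2=3$ for $m=2$. By the flatness of Frobenius, every $m=2p^i$ is balanced.

If $p=2$, take $q=4^i$ and $m=(2q+1)/3$, so that $d_1+d_2=2q+1$. If $d_1<q$, then $d_2>q$. The syzygy above would then be the product of the first basis element and a form of positive degree, although its entries are coprime. So $d_1=q$, and $m$ is balanced.
\end{proof}

The restriction of an Iwasawa function of $(n,k)$ to the line $n=2k+2$ is eventually linear recurrent in $k$. This completes the proof of Theorem \ref{D}.

\section{An example}\label{examples}

Let $p=3$, and let $X$ consist of two vertices joined by three edges. For a suitable basis $a,b$ of $M$, we have
\[
F_V=9-f\bar f,\qquad f=1+a+b,\qquad\bar f=1+a^{-1}+b^{-1}.
\]
The unramified cover $Y_m$ with group $M/M^m$ is the $m\times m$ honeycomb torus. Let $n=\ord_3m$. Let $Z\subseteq\bT$ be the line $1+a+b=0$, and let $N(m)=N_{\varnothing,Z}(Y_m)$ be the number of its points with $a^m=b^m=1$. We claim that, for every $m\ge1$,
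\begin{equation}\label{honeycomb}
\ord_3\kappa(Y_m)=2N(m)\,(2\cdot3^n-1)+3^n-2n-2.
\end{equation}

Write $\chi=\theta\psi$ as before. If $\psi$ has order $3^k>1$, write $\psi(a)=\zeta^i$ and $\psi(b)=\zeta^j$, where $\zeta$ has order $3^k$. Only the characters with $\theta\in Z\cup Z^{-1}$ contribute to Proposition \ref{product}, and $Z\cap Z^{-1}=\{1\}$.

Suppose that $\theta\in Z\smallsetminus\{1\}$. Then $\chi(\bar f)$ is a unit and $\theta(a)/\theta(b)\notin\F_3$. For $\psi\ne1$, the congruence
\[
\chi(f)\equiv(i\theta(a)+j\theta(b))(\zeta-1)\pmod{(\zeta-1)^2}
\]
shows that $\chi(f)$ has valuation $1/\varphi(3^k)$. For $\psi=1$ the valuation is $1$, since the Frobenius conjugate $1+\theta(a)^3+\theta(b)^3$ is congruent to $3\theta(ab)$ modulo $9$. The sum over $\psi$ is therefore the number of cyclic subgroups of $(\Z/3^n\Z)^2$, which is $2\cdot3^n-1$. The same holds for $\theta\in Z^{-1}\smallsetminus\{1\}$.

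Suppose that $\theta=1$ and $\psi\ne1$. Modulo $3$, the series $1+(1+T)^i+(1+T)^j$ has order $2$ if $3\mid i+j$, and order $1$ otherwise. Accordingly, $\chi(F_V)$ has valuation $4/\varphi(3^k)$ or $2/\varphi(3^k)$. This includes the case $k=1$, $3\mid i+j$, where $\chi(F_V)=9$. These characters contribute $\sum_{k=1}^n10\cdot3^{k-1}=5(3^n-1)$. Adding $\ord_3\kappa(X)-\ord_3|G|=1-2n$ gives \eqref{honeycomb}. For instance, $Y_2$ is the cube, with $384=2^7\cdot3$ spanning trees, and $N(2)=1$.

This example shows that the restriction on the degree in Proposition \ref{smooth} is necessary. A formula with indices in place of point counts would make $\ord_3\kappa(Y_m)$ a polynomial in $m$, for all $m$ prime to $3$ and divisible by some fixed $m_0>1$ prime to $3$. The line $Z$ contains no translate of a one-dimensional subtorus. So the proof of Proposition \ref{smooth} shows that $N(m)$ is bounded on the powers of $m_0$, and the polynomial would be constant. But $N(3^r-1)=3^r-2$, so that
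\[
\ord_3\kappa(Y_{3^r-1})=2\cdot3^r-5,
\]
and $m_0$ divides $3^r-1$ for infinitely many $r$.

\begin{thebibliography}{KuM}

\bibitem[BK]{BK} H.~Brenner and A.~Kaid, \emph{A note on the weak Lefschetz property of monomial complete intersections in positive characteristic}, Collect. Math. \textbf{62} (2011).

\bibitem[De]{De} J.~Denef, \emph{The rationality of the Poincar\'e series associated to the $p$-adic points on a variety}, Invent. Math. \textbf{77} (1984).

\bibitem[DW]{DW} A.~Dress and W.~Wenzel, \emph{Valuated matroids}, Adv. Math. \textbf{93} (1992).

\bibitem[DV]{DV} S.~DuBose and D.~Valli\`eres, \emph{On $\Z_\ell^d$-towers of graphs}, Algebr. Comb. \textbf{6} (2023).

\bibitem[Fr]{Fr} E.~Friedman, \emph{Ideal class groups in basic $\Z_{p_1}\times\dots\times\Z_{p_s}$-extensions of abelian number fields}, Invent. Math. \textbf{65} (1982).

\bibitem[GV]{GV} R.~Gambheera and D.~Valli\`eres, \emph{Iwasawa theory for branched $\Z_p$-towers of finite graphs}, arXiv:2404.05131.

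\bibitem[GV2]{GV2} R.~Gambheera and D.~Valli\`eres, \emph{Iwasawa theory for branched $\Z_p$-towers of finite graphs and Ihara zeta and $L$-functions}, arXiv:2508.07373.

\bibitem[Go]{Go} S.~Gonet, \emph{Iwasawa theory of Jacobians of graphs}, arXiv:2106.11221.

\bibitem[GJ]{GJ} M.~Grandet and J.-F.~Jaulent, \emph{Sur la capitulation dans une $\Z_\ell$-extension}, J. Reine Angew. Math. \textbf{362} (1985).

\bibitem[Ha]{Ha} C.~Han, \emph{The Hilbert--Kunz function of a diagonal hypersurface}, Ph.D. thesis, Brandeis University, 1991.

\bibitem[Iw]{Iw} K.~Iwasawa, \emph{On $\Gamma$-extensions of algebraic number fields}, Bull. Amer. Math. Soc. \textbf{65} (1959).

\bibitem[Ka]{Ka} T.~Kataoka, \emph{An Iwasawa-type asymptotic formula for multiple $\Z_p$-coverings of graphs}, arXiv:2606.03579.

\bibitem[KlM]{KlM} S.~Kleine and K.~M\"uller, \emph{On the growth of the Jacobian in $\Z_p^l$-voltage covers of graphs}, arXiv:2211.09763.

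\bibitem[KuM]{KuM} D.~Kundu and K.~M\"uller, \emph{Iwasawa theory of graphs and their duals}, arXiv:2410.11704.

\bibitem[Le]{Le} C.~Lech, \emph{A note on recurring series}, Ark. Mat. \textbf{2} (1953).

\bibitem[LM]{LM} A.~Lei and K.~M\"uller, \emph{Iwasawa theory for abelian towers of digraphs}, arXiv:2601.19571.

\bibitem[LV]{LV} A.~Lei and D.~Valli\`eres, \emph{The non-$\ell$-part of the number of spanning trees in abelian $\ell$-towers of multigraphs}, arXiv:2201.05186.

\bibitem[MV]{MV} K.~McGown and D.~Valli\`eres, \emph{On abelian $\ell$-towers of multigraphs III}, arXiv:2107.07639.

\bibitem[Mo]{Mo} P.~Monsky, \emph{On $p$-adic power series}, Math. Ann. \textbf{255} (1981).

\bibitem[PV]{PV} R.~Pengo and D.~Valli\`eres, \emph{Spanning trees in $\Z$-covers of a finite graph and Mahler measures}, arXiv:2310.15619.

\bibitem[Si]{Si} W.~Sinnott, \emph{On a theorem of L.~Washington}, Ast\'erisque \textbf{147--148} (1987).

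\bibitem[TV]{TV} J.~Tate and J.~F.~Voloch, \emph{Linear forms in $p$-adic roots of unity}, Internat. Math. Res. Notices (1996), no.~12, 589--601.

\bibitem[Wa]{Wa} L.~Washington, \emph{The non-$p$-part of the class number in a cyclotomic $\Z_p$-extension}, Invent. Math. \textbf{49} (1978).

\end{thebibliography}

\end{document}
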